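\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\vev}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Pull-backs of the $E_8$-theta divisor]{Pull-backs of the $E_8$-theta divisor under arbitrary homomorphisms}
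\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boysal and Pauly showed that the canonical section on the stack of $E_8$-bundles over a smooth projective curve
stays non-zero when pulled back to certain conformal subgroups. We prove this, on every curve, for every
homomorphism $P \ra E_8$ with non-unipotent image; the group $P$ may even be finite. More generally, for all simple
simply connected groups $G$, all levels and all homomorphisms $P \ra G$, we determine exactly when the pull-back map on
generalized theta functions is zero. One step of the proof shows that the Schottky form vanishes on the Jacobians of all
genera in characteristic $31$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective curve $X$ of genus $g \geq 1$. For a linear algebraic group $P$ we write $\cM_X(P)$ for the
stack of principal $P$-bundles on $X$. If $G$ is simple and simply connected, the Picard group of $\cM_X(G)$ has an ample
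generator $\cL_G$. For $G = E_8$ this line bundle has, up to scalars, a single non-zero section $\sigma$ \cite{So}. We call its
divisor $\Delta$. A homomorphism $\phi : P \ra E_8$ induces a morphism $\tilde\phi : \cM_X(P) \ra \cM_X(E_8)$ and a linear map
$$ \phi_P : H^0(\cM_X(E_8), \cL_{E_8}) \lra H^0(\cM_X(P), \tilde\phi^* \cL_{E_8}). $$

The main theorem of Boysal and Pauly (\cite{BP} Theorem 1) concerns the six groups
$$ \Spin(16), \quad \SL(9), \quad \SL(5) \times \SL(5), \quad \SL(3) \times E_6, \quad \SL(2) \times E_7, \quad G_2 \times F_4 .$$
It asserts (i) that $\phi_P \neq 0$, and (ii) that in the first five cases the image of $\phi_P$ is the space of invariants of
the finite group $\cM_X(N) = H^1(X,N)$, where $N = \ker \phi$. Mukhopadhyay \cite{Mu} later showed that for $G_2 \times F_4$ the tensor
$\phi_P(\sigma)$ is non-degenerate. Faltings \cite{F} studied level one theta functions of simply laced groups through
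their maximal tori.

\bigskip

The non-vanishing arguments of \cite{BP} and \cite{Mu} need the embedding to be conformal. This makes $\phi_P$ flat \cite{B}, so
that one curve of each genus decides the question. For other embeddings the answer can depend on the curve. Let $\tau$ be a period
matrix of $X$ and let
$$ \vartheta(X) = 2^{-g} \sum_\kappa \theta_\kappa(\tau)^8 $$
be the value at $\tau$ of the theta series of the $E_8$-lattice. The trivial bundle lies on $\Delta$ exactly when
$\vartheta(X) = 0$, and there are such curves in every genus (section 8.1). These curves are the whole difficulty, since on the
others $\phi_P$ is obviously non-zero. Our first result gives the exact range of validity of both parts of the theorem of Boysal and Pauly.

\bigskip

\noindent
{\bf Theorem 1.} Let $\phi : P \ra E_8$ be any homomorphism of linear algebraic groups.
\begin{itemize}
\item[(i)] If $\phi(P)$ is not unipotent, then $\phi_P \neq 0$ for every curve $X$. If $\phi(P)$ is unipotent, then
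$\phi_P \neq 0$ if and only if $\vartheta(X) \neq 0$.
\item[(ii)] Suppose that $P \neq 1$ is semi-simple and simply connected and that $N = \ker \phi$ is finite. The image of
$\phi_P$ is the whole space of $\cM_X(N)$-invariant sections if and only if $P$ has rank $8$. In smaller rank that space has
dimension at least $2^g$.
\end{itemize}

\bigskip

In particular $\phi_P \neq 0$ for every non-trivial homomorphism from a reductive group, connected or not. The second result
says that the exception in (i) remains the only one when the target group and the level are allowed to vary.

\bigskip

\noindent
{\bf Theorem 2.} Let $G$ be simple and simply connected, let $k \geq 1$, and let $\phi : P \ra G$ be any homomorphism of linear
algebraic groups. The pull-back map
$$ H^0(\cM_X(G), \cL_G^k) \lra H^0(\cM_X(P), \tilde\phi^* \cL_G^k) $$
is zero if and only if $G = E_8$, $k = 1$, the group $\phi(P)$ is unipotent and $\vartheta(X) = 0$. In particular, for
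$(G,k) \neq (E_8,1)$ the trivial bundle is never a base point of $|\cL_G^k|$.

\bigskip

Let us describe the method. The flat connection is replaced by two congruences. Theorem 1 (i) reduces to
cyclic groups of prime order and then, because the $E_8$-lattice has covering radius $1$, to the two classes of involutions. One class is
easy. The other requires that the partial derivatives of the genus $g$ weight enumerator of the Hamming code have no common
zero. They have none because this octic is the Fermat octic modulo $7$.

For Theorem 2 the essential remaining cases are $E_8$ at levels $2$ and $3$. We settle them by showing that every curve has covers
$Y$ of degrees $2$ and $3$ with $\vartheta(Y) \neq 0$. These are constructed in characteristic $31$ and then lifted. The
construction rests on the following fact, in which $\Xi = 2^{-g} \sum \theta_\kappa^{16}$ is the theta series of the lattice $D_{16}^+$.

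\bigskip

\noindent
{\bf Theorem 3.} In characteristic $31$ the Schottky form $\vartheta^2 - \Xi$ vanishes identically on the moduli stack of stable
curves, in every genus.

\bigskip

Over $\CC$ this fails for all $g \geq 5$, by Grushevsky and Salvati Manni \cite{GS}. The identity behind Theorem 3 was
suggested by the Virasoro frames of lattice vertex algebras \cite{DGH}. In genus one, the relation between $A_1$ and $E_7$ at the prime $7$
appears among the Hecke relations of Harvey and Wu \cite{HW}. The proof of Theorem 1 does not use sections 4 and 5.

\section{Notation and preliminaries}

\subsection{Line bundles on moduli stacks}

We use the following facts from \cite{KNR}, \cite{LS}, \cite{So} and \cite{F}. Under a homomorphism of simple simply connected groups,
the ample generator pulls back to the power of the ample generator given by the Dynkin index. If $P$ is simply connected and simply
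laced, with center $Z$, and $\cL_P$ is the exterior product of the generators of its simple factors, then
$\dim H^0(\cM_X(P), \cL_P) = |Z|^g$.

In the situation of Theorem 1 (ii), twisting a $P$-bundle by an $N$-bundle does not change the induced $E_8$-bundle. This defines the
action of $\cM_X(N)$ on the sections of $\tilde\phi^*\cL_{E_8}$.

\subsection{Theta functions}

Let $J = \CC^g/(\ZZ^g + \tau \ZZ^g)$ be the Jacobian of $X$. For a characteristic $\kappa = [a;b]$ with $a,b \in \{0,1\}^g$ we put
$$ \theta_\kappa(\tau,z) = \sum_{n \in \ZZ^g + a/2} \exp \big( \pi i \, {}^t n \tau n + 2 \pi i \, {}^t n (z + b/2) \big),
\qquad \theta_\kappa = \theta_\kappa(\tau) = \theta_\kappa(\tau,0). $$
We identify characteristics with theta-characteristics of $X$. The $\theta_\kappa$ have no common zero. The functions
$\theta_{[a;0]}(2\tau,2z)$ are linearly independent and have no common zero either (see \cite{I}).

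For an even positive definite lattice $Q$, the series
$$ \Theta_Q(\tau,Z) = \sum_{x \in Q^g} \exp \Big( \pi i \sum_{j,k} \tau_{jk} (x_j,x_k) + 2 \pi i \sum_j (x_j,Z_j) \Big),
\qquad Z \in \CC^g \otimes Q, $$
is a section of an ample line bundle $\cN_Q$ on $J \otimes Q$. The analogous sums over the cosets of $Q^g$ in $(Q^*)^g$ form a
basis of $H^0(\cN_Q)$. We denote the $E_8$-lattice by $\Lambda$ and its Weyl group by $W$, and refer to \cite{CS} for their properties.
For $n = 8, 16$ the lattice $D_n^+$ consists of the vectors in $\ZZ^n \cup (\ZZ + \frac12)^n$ with even coordinate sum. Hence
\begin{equation} \label{Dn}
\Theta_{D_n^+}(\tau, z_1, \ldots, z_n) = 2^{-g} \sum_\kappa \prod_{i=1}^n \theta_\kappa(\tau,z_i).
\end{equation}
Since $\Lambda \cong D_8^+$, the values at the origin are $\vartheta$ and $\Xi$.

If $h^0(\kappa) = 0$, the Szeg\H{o} kernel $S_\kappa(x,y)$ is the section of $\kappa \boxtimes \kappa$ with a simple pole of residue $1$
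on the diagonal. Let $E$ be the prime form, $B$ the fundamental bidifferential and $\omega_i$ the normalized differentials. Then
(\cite{Fay} Chapter II, in particular Corollary 2.12)
\begin{equation} \label{fay}
S_\kappa = \frac{\theta_\kappa(\tau,x-y)}{\theta_\kappa \, E(x,y)}, \qquad
S_\kappa^2 = B + \sum_{i,j} \frac{\partial_i \partial_j \theta_\kappa(\tau,0)}{\theta_\kappa} \, \omega_i(x) \omega_j(y).
\end{equation}

\subsection{Theta constants over $\ZZ[\frac12]$}

Let $\lambda$ be the Hodge line bundle. We tacitly add marked points to curves when stability requires it. The stack of smooth
curves of genus $g$ with an even theta-characteristic $\kappa$ is smooth over $\ZZ[\frac12]$, and its fibers are geometrically
connected by \cite{DM}. We need three facts.

\medskip

(a) With the usual normalization by powers of $2\pi i$, the form $\theta_\kappa^8$ is a section of $\lambda^4$ over $\ZZ[\frac12]$,
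and it vanishes exactly where $h^0(\kappa) > 0$ \cite{MB}. Every curve in characteristic $\neq 2$ has a non-effective
theta-characteristic (\cite{M1}, or the proof of Lemma \ref{torsion} below). So on the general curve of any odd characteristic no even
$\theta_\kappa^8$ vanishes.

\medskip

(b) Locally, $\theta_\kappa^8$ is a unit times a $16$th power. Indeed, over $\CC$ the function $\theta_\kappa$ has a holomorphic
square root on Teichm\"uller space (\cite{T} Theorem 1, see also \cite{SB} section 9). The divisor of $\theta_\kappa^8$ has no vertical
component by (a), and the stack is regular.

\medskip

(c) The forms $\vartheta$ and $\Xi$ extend to sections of $\lambda^4$ and $\lambda^8$ on the stacks of stable pointed curves over
$\ZZ[\frac12]$. Their value on a nodal curve is the product of their values on the components of the normalization, a rational
component contributing $1$. Over $\CC$ this is read off from the series. It follows over $\ZZ[\frac12]$ because these stacks are smooth and
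the boundary has codimension one in each fiber. In particular neither form vanishes identically in any odd characteristic.

\medskip

For a disconnected curve we define $\vartheta$ and $\Xi$ as products over the components.

\section{The $E_8$-theta function: torsion points}

\subsection{Restriction to the maximal torus}

Let $P$ be semi-simple and simply connected with coroot lattice $Q$. A Poincar\'e bundle, normalized at a point of $X$, defines
a morphism $j_P : J \otimes Q \ra \cM_X(P)$ which is invariant under the Weyl group. The next two statements are in the spirit of
\cite{F}, and we include the short proofs.

\begin{lem} \label{abel}
Let $P$ be simply laced. Suppose that $j_P^* \cL_P$ is numerically equivalent to $\cN_Q$ and that
$j_P^* : H^0(\cL_P) \ra H^0(j_P^*\cL_P)$ is non-zero. Then this map is bijective.
\end{lem}

\begin{proof}
Both spaces have dimension $|Z|^g$. The kernel of the polarization $J \otimes Q \ra J \otimes Q^*$ is $H^1(X,Z)$, and $j_P$ transforms
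translation by this group into twisting by $Z$-bundles. Twisting preserves $\cL_P$. So the image is stable under the theta group of
$j_P^*\cL_P$, which acts irreducibly \cite{M1}.
\end{proof}

\begin{prop} \label{torus}
The pull-back of $\Delta$ to $J \otimes \Lambda$ is the divisor of $\Theta_\Lambda$. In particular $\sigma$ vanishes at the trivial
bundle if and only if $\vartheta(X) = 0$.
\end{prop}

\begin{proof}
For a line bundle $M$ of degree $g-1$, the condition $h^0(E \otimes M) > 0$ on a vector bundle $E$ defines a divisor in $|\cL_{\SL(9)}|$. On
$J \otimes A_8 \subset J^9$ it cuts out the sum of the pull-backs of a theta divisor under the nine projections. So Lemma \ref{abel} applies
to $\SL(9)$. By \cite{BP} Theorem 1 the section $\sigma$ is non-zero on $\cM_X(\SL(9))$, hence on $J \otimes A_8$.

The map $J \otimes A_8 \ra J \otimes \Lambda$ is an isogeny. Therefore $j_{E_8}^*\Delta$ is a divisor in the numerical class of the principal
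polarization $\cN_\Lambda$. It is the translate of the divisor of $\Theta_\Lambda$ by a unique point $a$. Both divisors are $W$-invariant,
so $W$ fixes $a$. This means that $(\alpha,a) = 0$ in $J$ for all roots $\alpha$. The roots generate $\Lambda^*$, so $a = 0$.
\end{proof}

\subsection{Non-vanishing on cyclic subgroups}

For $m = 1$, a much more precise form of the next lemma is due to Pareschi \cite{P}.

\begin{lem} \label{torsion}
Let $M$ be a line bundle on $J$ numerically equivalent to $m\Theta$, with $0 < m < n^2$. A non-zero section $s$ of $M$ does not vanish
on all of $J[n]$.
\end{lem}

\begin{proof}
Choose a translate $L$ of $\cO(\Theta)$ such that, for each $\alpha \in \mathrm{Pic}^0(J)[n]$, the non-zero section of $L \otimes \alpha$
does not vanish at $0$. Since $n_* n^* L = \bigoplus_\alpha L \otimes \alpha$, no non-zero section of $n^*L$ vanishes on $J[n]$. Now
$n^*L \otimes M^{-1}$ is ample, so it has a section $s' \neq 0$. Apply the previous sentence to $ss'$.
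\end{proof}

For $v \in \Lambda$ put $f_v(z) = \Theta_\Lambda(\tau, z \otimes v)$. This is a section of a line bundle on $J$ of class $(v,v)\Theta$.

\begin{prop} \label{cyclic}
Let $\ell$ be a prime and $v \in \Lambda \setminus \ell\Lambda$. Then $f_v$ does not vanish on all of $J[\ell]$.
\end{prop}

\begin{proof}
The statement depends only on the $W$-orbit of $v$ modulo $\ell\Lambda$. For $\ell = 2$ there are two orbits, represented by any vector of
norm $4$ and by any root.

\medskip

{\em The case $\ell = 2$, $(v,v) = 4$.} Take $v = (2,0,\ldots,0) \in D_8^+$. By \eqref{Dn}, for $2z = \tau a' + b'$ with $a',b' \in \ZZ^g$,
$$ f_v(z) = 2^{-g} e^{-\pi i \, {}^t a' \tau a'} \sum_{a,b} (-1)^{a \cdot b' + a' \cdot b} \, \theta_{[a;b]}^8 . $$
Up to non-zero factors this is the Fourier transform of the non-zero function $\kappa \mapsto \theta_\kappa^8$.

\medskip

{\em The case $\ell = 2$, $(v,v) = 2$.} Index the coordinates of $\ZZ^8$ by $\FF_2^3$. Then $\Lambda$ is isometric to the lattice of
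vectors $x/\sqrt2$, where $x \in \ZZ^8$ reduces modulo $2$ to an affine function on $\FF_2^3$. Take $v = \sqrt2 e_0$ and put
$p_a = \theta_{[a;0]}(2\tau,0)$ for $a \in \FF_2^g$. Sorting the terms of $\Theta_\Lambda$ by their classes modulo $2$, as in \cite{R}, gives
\begin{equation} \label{septic}
f_v(z) = \sum_{a \in \FF_2^g} G_a(p) \, \theta_{[a;0]}(2\tau,2z), \qquad
G_a(p) = \sum_{h \in \mathrm{Hom}(\FF_2^3,\FF_2^g)} \ \prod_{i \neq 0} p_{a + h(i)} .
\end{equation}
A subgroup of order $7$ of $\GL_3(\FF_2)$ is transitive on the non-zero $i$. It therefore acts freely on the non-zero $h$, and it does not
change the corresponding monomials. Hence
$$ G_a \equiv p_a^7 \pmod 7 $$
as polynomials with integer coefficients. Extend the $7$-adic absolute value to $\CC$, and choose $a$ with $|p_a|_7$ maximal. Then
$|G_a(p)|_7 = |p_a|_7^7 \neq 0$. So $f_v$ is not identically zero, and Lemma \ref{torsion} applies with $m = n = 2$.

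\medskip

{\em The case of odd $\ell$.} A primitive vector does not lie in $2\Lambda$, and $f_{dv}(z) = f_v(dz)$. The first two cases therefore show that
$f_v \not\equiv 0$ for every $v \neq 0$. The covering radius of $\Lambda$ is $1$, so after changing $v$ modulo $\ell\Lambda$ we have
$0 < (v,v) \leq \ell^2$. The last inequality is strict, because $(v,v)$ is even. We conclude by Lemma \ref{torsion}.
\end{proof}

\section{Characteristic $31$: the Schottky form}

In this section we prove Theorem 3. The characteristics of a principally polarized abelian variety form an affine space over $\FF_2$.
Call an affine subspace $V$ {\em even} if all its elements are even. By Witt's theorem there is then a symplectic basis of the
period lattice in which
\begin{equation} \label{adapted}
V = \{ [0;b] \ | \ b \in \FF_2^j \times 0 \}, \qquad j = \dim V.
\end{equation}
Moreover any given non-zero vector in the direction of $V$ can be taken to be $[0;e_1]$. Let
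$c_j = 2^j \prod_{0 \leq i<j} (16 - 2^i)$ be the number of affine surjections $\FF_2^4 \ra \FF_2^j$. We have $c_0 = 1$, $c_5 = 0$ and
\begin{equation} \label{cj}
c_{j+1} + (2^{j+1} - 1) c_j = 31 c_j .
\end{equation}

\subsection{An identity on Siegel space}

\begin{lem} \label{siegel}
For $V$ even of dimension $j \leq 4$, the product $\mu_V = \prod_{\kappa \in V} \theta_\kappa^{2^{4-j}}$, computed in a basis satisfying
\eqref{adapted}, defines an element of $\lambda^8$ independent of that basis. The sums $M_j = \sum_{\dim V = j} \mu_V$ satisfy
\begin{equation} \label{id1}
2^{4g} M_0 = \sum_{j=0}^4 c_j M_j .
\end{equation}
\end{lem}

\begin{proof}
Let $I = \FF_2^4$, let $C \subset \FF_2^I$ be the five-dimensional code of affine functions, and let $\Gamma_0 \subset \ZZ^I$ be the
preimage of $C^\perp \supset C$. Adjoin to $\Gamma_0$ the five vectors $\frac12 \mathbf{1}_H$, where $H$ is $I$ or a coordinate hyperplane.
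They lie in $\Gamma_0^*$, their norms are $4$ or $2$, and their mutual products are $2$ or $1$. We obtain an even unimodular lattice
$\Gamma$ with $\Gamma \cap \ZZ^I = \Gamma_0$ and $\Gamma/\Gamma_0 = C$.

We claim that $\Gamma \cong D_{16}^+$. Let $H$ be any affine hyperplane. Of the $32$ cosets of $\Gamma_0$ in $\frac12 \mathbf{1}_H + \ZZ^I$,
sixteen have even norm. The $256$ vectors with entries $\pm\frac12$ on $H$ and $0$ elsewhere are distributed among these, the sign patterns
in one class forming a coset of the $[8,4]$ Hamming code. So $\Gamma$ contains sixteen roots spanning $\RR^H$. If $\Gamma$ were
$\Lambda \oplus \Lambda$, the projection to a summand would preserve every $\RR^H$ and would thus be diagonal. Every root would then be
supported in one of two complementary sets of eight coordinates, which is false. There are only two even unimodular lattices of rank
$16$, so the claim follows.

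Detecting the cosets of $\Gamma_0$ by characters, we get
$$ \Theta_\Gamma(\tau,(z_i)) = 2^{-5g} \sum_\alpha \epsilon(\alpha) \prod_{i \in I} \theta_{\alpha(i)}(\tau,z_i). $$
Here $\alpha = [a;b]$ runs over the affine maps from $I$ to the space of characteristics, and $\epsilon(\alpha)$ is a root of unity which equals
$1$ when $a = 0$. The summands are linearly independent functions of $(z_i)$. The transformation formula for $\Sp(2g,\ZZ)$ fixes the left-hand
side and permutes the summands up to constants, so it permutes them exactly. Thus
$\epsilon(\alpha) \prod_i \theta_{\alpha(i)} \in \lambda^8$ does not depend on the symplectic basis. It is zero unless the image $V$ of $\alpha$ is
even, and in that case it equals $\mu_V$ in every basis satisfying \eqref{adapted}. Finally $\Theta_\Gamma(\tau,0) = \Xi = 2^{-g} M_0$, which
gives \eqref{id1}.
\end{proof}

\subsection{Proof of Theorem 3}

For $g = 1$ we have $\vartheta^2 = \Xi$. Let $X$ be a complex curve of genus $g \geq 2$ on which no even theta constant vanishes. For
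$0 \neq \eta \in J[2]$ let $P_\eta$ be the Prym variety. Its even characteristics $\bar\kappa$ correspond canonically to the pairs
$\{\kappa, \kappa + \eta\}$ of even characteristics of $X$. In a basis with $\eta = [0;e_1]$, and with the associated period matrix $\varpi$ of
$P_\eta$, the Schottky--Jung relations (\cite{FR}, \cite{M2}) read
\begin{equation} \label{SJ}
\theta_{[a;b]}(\varpi)^2 = c \, \theta_{[0a;0b]}(\tau) \, \theta_{[0a;1b]}(\tau),
\end{equation}
where $c \neq 0$ does not depend on $a,b$.

Let $V$ be an even subspace for $X$ of dimension at most $5$, stable under translation by $\eta$. For $\kappa \in V$ put
$$ \nu(V,\eta) = c^{-8} \mu_{V/\eta}(P_\eta) = \frac{\mu_{V/\eta}(P_\eta)}{\theta_{\bar\kappa}(P_\eta)^{16}} \
\theta_\kappa^8 \, \theta_{\kappa+\eta}^8 . $$
The second expression shows that this element of $\lambda^8$ involves no choice of basis. Compute it by \eqref{SJ} in a basis satisfying
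\eqref{adapted}. We find $\nu(V,\eta) = \mu_V$ if $\dim V \leq 4$, and $\nu(V,\eta)^{16} = \prod_{\kappa \in V} \theta_\kappa^8$ if $\dim V = 5$.

In the latter case $\nu(V,\eta)$ is again independent of $\eta$. Indeed the ratio $r(\eta,\eta') = \nu(V,\eta')/\nu(V,\eta)$ is a
$16$th root of unity, hence is constant on Teichm\"uller space. By \eqref{adapted} there is a mapping class $\gamma$ which preserves $V$ and acts
on its direction by an element of order $31$ of $\GL_5(\FF_2)$. We have $r(\gamma\eta,\gamma\eta') = r(\eta,\eta')$. Hence
$r(\eta,\gamma\eta)^{31} = 1$, and so $r(\eta,\gamma\eta) = 1$. As $\gamma$ permutes the $31$ possible $\eta$ transitively, they all give the same value.
We call it $\mu_V$, and define $M_5$ accordingly.

Now write \eqref{id1} for $P_\eta$, multiply by $c^{-8}$ and sum over $\eta$. A subspace of dimension $j+1$ occurs for $2^{j+1}-1$ values of
$\eta$, so
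$$ 2^{4g-4} M_1 = \sum_{j=0}^4 (2^{j+1}-1) c_j M_{j+1}. $$
Adding \eqref{id1} for $J$ and using \eqref{cj}, we obtain
\begin{equation} \label{id2}
(2^{4g} - 1) M_0 + 2^{4g-4} M_1 = 31 \sum_{j=0}^4 c_j M_{j+1} .
\end{equation}
Since $M_0 = 2^g \Xi$ and $M_0 + 2M_1 = 2^{2g}\vartheta^2$, the left-hand side is
$$ \Phi = 2^{6g-5} \vartheta^2 + (2^{5g} - 2^{5g-5} - 2^g) \, \Xi \equiv 2^g(\vartheta^2 - \Xi) \pmod{31}. $$

Let $\Spec R$ be a connected \'etale chart of the stack of smooth curves over $\ZZ[\frac12]$, on which $\lambda$ is trivial and all
theta-characteristics are defined. Each $\mu_V^{16}$ is a monomial in the $\theta_\kappa^8 \in R$. By \eqref{id2} the element $\Phi/31$ of
$R \otimes \QQ$ is integral over $R$. It lies in $R$, because $R$ is normal. This proves the theorem for smooth curves, and they are dense in the
reduced stack of stable curves over $\FF_{31}$. \qed

\section{Characteristic $31$: deformations and covers}

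In this section $K$ is an algebraically closed field of characteristic $31$, and
$$ A_n = A_n(K) = K[\varepsilon_1, \ldots, \varepsilon_n]/(\varepsilon_1^2, \ldots, \varepsilon_n^2). $$
Every element $u$ of the maximal ideal of $A_n$ satisfies $u^{31} = 0$.

\subsection{The free fermion}

Let $F$ be the exterior algebra over $K$ on generators $\psi_0, \psi_1, \ldots$. It is a vertex superalgebra, generated by the field
$$ \psi(z) = \sum_{a \geq 0} \psi_a z^a + \sum_{a \geq 0} \frac{\partial}{\partial \psi_a} z^{-a-1}. $$
The vector $\frac12 \psi_1\psi_0$ has the field $\frac12 \! :\!\psi'(z)\psi(z)\!: \ = \sum L_m z^{-m-2}$. It generates a vertex subalgebra $U$, which is
spanned by the vectors $L_{m_1} \cdots L_{m_r} 1$. Dong and Ren \cite{DR} have studied this realization of the Virasoro algebra in positive
characteristic. We check directly the part that we need.

\begin{lem} \label{fock}
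All vectors $e_{a,b} = \psi_a\psi_b$ lie in $U$.
\end{lem}

\begin{proof}
We use induction on $n = a+b$, the case $n \leq 1$ being clear. The divided powers $D^{(i)}v = v_{(-i-1)}1$ of the translation operator
preserve $U$, and
$$ \sum_{a,b} e_{a,b} z^a w^b = \sum_{a,i} D^{(i)} e_{a,0} \, (z-w)^a w^i . $$
Hence $e_{n-j,j} \equiv (-1)^j \binom{n}{j} e_{n,0}$ modulo $U$, and it suffices to treat $e_{n,0}$. For even $n$ take $j = n$ and use
$e_{0,n} = -e_{n,0}$.

Let $n$ be odd and write $n = a+b+1$ with $a,b \geq 1$. By Wick's formula $U$ contains
$$ (e_{a,0})_{(-1)} e_{b,0} = \Big( \tbinom{n}{a} - (-1)^a \tbinom{n-1}{a} \Big) e_{n,0} + \big( (-1)^a - a - 1 \big) e_{a+1,b}. $$
Modulo $U$ this is $r_a e_{n,0}$, where
$$ r_1 = \tfrac12 (3n-2)(n+1), \qquad r_a = \tbinom{n-1}{a-1} - a \tbinom{n}{a+1} \quad \text{for even } a. $$
We have $r_1 \neq 0$ in $K$ unless $n \equiv 11$ or $n \equiv -1 \pmod{31}$. In the first case
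$r_2 = -\frac13 (n-1)(n-3)(n+1) \neq 0$. In the second write $n+1 = qm$, where $q$ is a power of $31$ and $m$ is prime to $31$. Then $m$ is even, so
$a = q-1$ is allowed, and Lucas' theorem gives $r_{q-1} = 1 + (m-1) \neq 0$.
\end{proof}

\begin{prop} \label{deform}
Every smooth projective curve $X$ of positive genus over $K$ has a deformation $\cX$ over some $A_n$ with $\Xi(\cX) \neq 0$.
\end{prop}

\begin{proof}
We use the operator formalism for fermions on a curve (cf. \cite{KNTY}). Consider a deformation $\cX$ over $A_n$, with a section $x$ and a formal
coordinate $z$ at $x$. Theta-characteristics extend uniquely to $\cX$. If $\kappa$ is even and effective on $X$, then $\theta_\kappa^{16}$ is a
multiple of the $32$nd power of a non-unit by 2.3 (b), hence is zero. From now on $\kappa$ runs over the non-effective characteristics. We fix one of them,
$\kappa_0$, and put $r_\kappa = \theta_\kappa^{16}/\theta_{\kappa_0}^{16} \in A_n^*$.

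Trivialize $\kappa$ near $x$ by $\sqrt{dz}$. Then $H_\kappa = H^0(\cX \setminus x, \kappa)$ is a complement to $A_n[[z]]$ in $A_n((z))$, and is
its own orthogonal for the residue pairing. Put $\psi(f) = \Res f(z)\psi(z) dz$. There is a unique linear form $\vev{\ }_\kappa$ on $F \otimes A_n$
which takes the value $1$ on $1$ and kills the image of $\psi(f)$ for all $f \in H_\kappa$. We have
\begin{equation} \label{szego}
S_\kappa(z,w) = \vev{\psi(z)\psi(w)1}_\kappa = \frac{1}{z-w} + 2(z-w) \sum_m \vev{L_m 1}_\kappa w^{-m-2} + \cdots .
\end{equation}

Let $\xi = z^{m+1}\partial_z$. Deform $\cX$ over $A_n[\varepsilon] = A_{n+1}$ by regluing the disc, so that the expansion $f$ of a function on
$\cX \setminus x$ becomes $f + \varepsilon \xi f$. Writing $\delta$ for the coefficient of $\varepsilon$, we claim that
\begin{equation} \label{variation}
\delta \vev{v}_\kappa = \vev{L_m v}_\kappa - \vev{L_m 1}_\kappa \vev{v}_\kappa, \qquad
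\delta r_\kappa = 32 \, r_\kappa \big( \vev{L_m 1}_\kappa - \vev{L_m 1}_{\kappa_0} \big).
\end{equation}
The space $H_\kappa$ becomes $(1 + \varepsilon \mathrm{Lie}_\xi) H_\kappa$, and $[L_m,\psi(f)] = -\psi(\mathrm{Lie}_\xi f)$. So the new linear form is
proportional to $v \mapsto \vev{v + \varepsilon L_m v}_\kappa$, which gives the first formula. For the second we work first over $\CC$.
The bilinear relations give $\delta\tau_{ij} = 2\pi i \Res (\xi \omega_i \omega_j)$. By the heat equation and \eqref{fay},
$$ \delta \log r_\kappa = 8 \Res \big( \xi \cdot (S_\kappa^2 - S_{\kappa_0}^2)|_{\mathrm{diagonal}} \big). $$
This identifies the $1$-form $d\log r_\kappa$ with a quadratic differential. Both are defined over $\ZZ[\frac12]$, on the smooth stack of curves
with two non-effective characteristics, so the identity holds over $\ZZ[\frac12]$. With \eqref{szego} it gives the second formula.

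Suppose that the proposition is false. Then the relation
\begin{equation} \label{relation}
\sum_\kappa r_\kappa \vev{v}_\kappa = 0 \qquad \text{for all } n \text{ and all } (\cX,x,z)
\end{equation}
holds for $v = 1$. Since $32 = 1$ in $K$, the formulas \eqref{variation} give
$$ \delta \sum_\kappa r_\kappa \vev{v}_\kappa = \sum_\kappa r_\kappa \vev{L_m v}_\kappa - \vev{L_m 1}_{\kappa_0} \sum_\kappa r_\kappa \vev{v}_\kappa . $$
So \eqref{relation} for $v$ implies \eqref{relation} for $L_m v$, and it holds on all of $U$. Take $n = 0$ and apply Lemma \ref{fock}. We get
$\sum r_\kappa s_\kappa = 0$ in $K((z))$, where
$$ s_\kappa = S_\kappa(z,0) = z^{-1} + \sum_a \vev{e_{a,0}}_\kappa z^a $$
is the expansion of the non-zero section of $\kappa(x)$.

The quotient $s_\kappa^2/s_{\kappa'}^2$ lies in $K(X)$, and half of its divisor has class $\kappa - \kappa'$. Thus the $s_\kappa/s_{\kappa_0}$ are square
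roots of elements with distinct classes in $K(X)^*/K(X)^{*2}$. By Kummer theory they are linearly independent, a contradiction.
\end{proof}

\subsection{Smoothing a node}

Let $\cY$ be a smooth projective curve over a ring $A$, possibly disconnected, with components of positive genus. Let $y,y'$ be disjoint sections
with formal coordinates $u,u'$. The {\em plumbing} $\cY[t]$ is the nodal curve over $A[t]/(t^2)$ obtained by gluing the constant family
$\cY \setminus \{y,y'\}$ to the local model $uu' = t$. It depends only on $u$ and $u'$ modulo their cubes. Indeed, if $h = 1 + O(u^2)$, then
$(uh, u'/h)$ satisfies the same equation, and $u'/h = u'$ on the branch where $u'$ is invertible.

\begin{lem} \label{plumb}
Let $A$ be a local Artin $K$-algebra with residue field $K$. If $\vartheta(\cY) = 0$, then $\vartheta(\cY[t]) = 0$.
\end{lem}

\begin{proof}
We may discard the components meeting neither $y$ nor $y'$. The data are then pulled back from an \'etale chart $\Spec R$ of their moduli stack over
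$\ZZ_{(31)}$, on which all theta-characteristics are defined and the Hodge line bundle of the plumbing is trivial. Over $R$ write
$\vartheta(\cY[t]) = \vartheta + t\vartheta'$ and $\Xi(\cY[t]) = \Xi + t\Xi'$. It suffices to show that $\vartheta$ divides $\vartheta'$ in $R/31R$.

Suppose first that the curve is connected, of genus $h$. Over $\CC$ we use the expansion of the period matrix of a plumbing
(\cite{Fay} Chapter III, \cite{Y}). The old entries are
$$ \tau_{ij} - 2\pi i t \big( \omega_i(y)\omega_j(y') + \omega_i(y')\omega_j(y) \big) + O(t^2). $$
The new off-diagonal entries are $\int_{y'}^y \omega_i + O(t)$, and $e^{2\pi i \tau_{h+1,h+1}} = -t/E(y,y')^2 + O(t^2)$. Put $s^2 = -t$.
By the heat equation and \eqref{fay}, an even $\kappa = [a;b]$ with $\theta_\kappa \neq 0$ gives the two theta constants
$$ \theta_{[a0;b0]}, \ \theta_{[a0;b1]} = \theta_\kappa \big( 1 \pm 2 s S_\kappa + s^2 (S_\kappa^2 - B) \big) + O(s^3), $$
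where the kernels are evaluated at $(y,y')$. The remaining even theta constants are $O(t^{1/8})$, and do not contribute to $\Xi$ modulo $t^2$. Since
$16 + 4\binom{16}{2} = 496$, we obtain
\begin{equation} \label{496}
\Xi' = \beta \, \Xi - 496 \cdot 2^{-h} \sum_\kappa \theta_\kappa^{16} S_\kappa(y,y')^2 .
\end{equation}
Here $\beta$ is the sum of $16B$ and a term coming from the trivialization of $\lambda$. It is holomorphic at all complex points of $\Spec R$.

By 2.3 (a) and (c), formula \eqref{496} shows that $\beta$ is a rational function on $\Spec R$ which is regular at the generic points of the special
fiber. Being holomorphic, it is also regular on the generic fiber. As $R$ is normal, $\beta \in R$. Since $496 = 16 \cdot 31$ and $R/31R$ is reduced,
we get $\Xi' \equiv \beta\Xi \pmod{31}$.

If $y$ and $y'$ lie on different components, then modulo $t^2$ only the off-diagonal blocks of the period matrix vary (loc. cit.), and $\Xi$ is an
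even function of these blocks. So \eqref{496} holds without the sum, and we reach the same conclusion.

By Theorem 3 we now have $2\vartheta\vartheta' \equiv \beta\vartheta^2 \pmod{31}$, and $\vartheta$ is not a zero divisor in $R/31R$ by 2.3 (c).
\end{proof}

\subsection{Covers on which $\vartheta$ does not vanish}

A {\em simple cover} is a finite separable morphism $Y \ra X$ from a smooth, possibly disconnected curve, with at most one ramification point in
each fiber, of index $2$. In characteristic $\neq 2$ it extends uniquely over any infinitesimal deformation of $X$ and of the branch points.

\begin{prop} \label{covers}
Let $X$ be a smooth projective curve over $K$, let $\Sigma \subset X$ be finite, and let $d \in \{2,3\}$. There is a simple cover $Y \ra X$ of degree
$d$, \'etale over $\Sigma$, with $\vartheta(Y) \neq 0$.
\end{prop}

\begin{proof}
In genus $0$ take the trivial cover. In positive genus, say that $n$ is {\em admissible} if the following holds for some algebraically closed field
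$K' \supset K$: some simple cover of $X_{K'}$ of degree $d$, \'etale over $\Sigma$, has a deformation $\cY \ra \cX$ over $A_n(K')$ with
$\vartheta(\cY) \neq 0$. Here the base curve is allowed to deform. If $0$ is admissible, we obtain the required cover over $K$ by spreading out and
specializing.

Admissible integers exist. Take $\cX$ as in Proposition \ref{deform}, so that $\vartheta(\cX)^2 \neq 0$ by Theorem 3. For $d = 2$ we use
$\cX \sqcup \cX$. For $d = 3$ we may assume the case $d = 2$ to be proved, and we use $\cX \sqcup \cY_2$, where $\cY_2 \ra \cX$ deforms a double cover on
which $\vartheta$ does not vanish.

Let $n$ be the least admissible integer, and suppose that $n \geq 1$. Put $A = A_{n-1}(K')$. Let $\cY \ra \cX$ now denote the reduction modulo
$\varepsilon_n$ of a deformation as above, and let $\mathcal{D}$ be its branch divisor. By minimality $\vartheta(\cY) = 0$. Evaluating $\vartheta$ on
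first-order deformations of $\cY$ therefore gives an $A$-linear form
$$ d\vartheta : H^1(\cY,\cT_\cY) \lra A . $$
By the choice of $n$ it is non-zero on the image of $H^1(\cX,\cT_\cX(-\mathcal{D}))$.

By Serre duality and Nakayama's lemma, the latter module is generated by the classes $\partial_x$ of the vector fields $z^{-1}\partial_z$, where $x$ is a
section avoiding $\mathcal{D}$ and $\Sigma$, and $z$ is a coordinate at $x$. The image of $\partial_x$ is the sum of the corresponding classes $\partial_y$
at the $d$ sections $y$ above $x$. The sum of $\partial_y + \partial_{y'}$ over all pairs is $d-1$ times this image. So we can choose $x$ and $y \neq y'$ above it with
$$ d\vartheta(\partial_y + \partial_{y'}) \neq 0 . $$

Keep $\cX$ fixed, and replace the two sheets through $y$ and $y'$ over the formal disc at $x$ by $w^2 = z^2 - 4t$. Modulo any power of $t$, this glues to
the constant cover of $\cX \setminus x$ by $w = \pm z\sqrt{1 - 4t/z^2}$. By Grothendieck's existence theorem we get a nodal curve $\cY_t$, finite and flat over
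$\cX \otimes_A A[[t]]$. The functions $u = (z+w)/2$ and $u' = (z-w)/2$ satisfy $uu' = t$, and on their respective sheets they equal $z - t/z$ modulo $t^2$.

Thus, modulo $t^2$, the curve $\cY_t$ is the restriction to $t_1 = t_2 = t$ of the family over $A[t_1,t_2]/(t_1,t_2)^2$ obtained by deforming $\cY$ along
$\pm t_1(\partial_y + \partial_{y'})$ and plumbing with parameter $t_2$. By Lemma \ref{plumb} the coefficient of $t_2$ in $\vartheta$ is zero. Hence
$$ \vartheta(\cY_t) \equiv \pm t \, d\vartheta(\partial_y + \partial_{y'}) \not\equiv 0 \pmod{t^2}. $$
So $\vartheta(\cY_t)$ is non-zero in $A((t)) = A_{n-1}(K'((t)))$. Over this ring $\cY_t$ is a deformation of a simple cover of $X_{K'((t))}$ which is \'etale over
$\Sigma$. Passing to an algebraic closure of $K'((t))$, we see that $n-1$ is admissible, a contradiction.
\end{proof}

\section{Proof of Theorem 1}

We return to the complex numbers.

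\subsection{Proof of part (i)}

Suppose that $\phi(P)$ is not unipotent. By the Jordan decomposition, $\phi$ is non-trivial on some diagonalizable subgroup of $P$. Torsion
elements are dense in that subgroup. So there is $s \in P$ of finite order such that $\phi(s)$ has prime order $\ell$. After conjugation,
$\phi(s) = v(e^{2\pi i/\ell})$ for a cocharacter $v \in \Lambda \setminus \ell\Lambda$.

The $E_8$-bundles induced from $\langle \phi(s) \rangle$-bundles are the images of the points $a \otimes v \in J \otimes \Lambda$ with $a \in J[\ell]$. By
Propositions \ref{torus} and \ref{cyclic}, one of them lies outside $\Delta$. Since $H_1(X,\ZZ)$ is free, the map
$H^1(X,\langle s \rangle) \ra H^1(X,\langle \phi(s) \rangle)$ is onto. This bundle is therefore induced from a $P$-bundle, and $\phi_P \neq 0$.

\bigskip

Suppose now that $\phi(P)$ is unipotent. It lies in the unipotent radical of a Borel subgroup, which is contracted to $1$ by conjugation with a
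one-parameter subgroup. Any $E_8$-bundle $E$ induced from $P$ is thus the fiber at $1$ of a $\mathbb{G}_m$-equivariant family over $\mathbb{A}^1$ whose fiber
at $0$ is trivial. On the fiber of $\cL_{E_8}$ at the trivial bundle, $\mathbb{G}_m$ acts through a character of $E_8$, hence trivially. So $\cL_{E_8}$ is
equivariantly trivial on $\mathbb{A}^1$ and the invariant section $\sigma$ is constant there. Thus $\sigma$ vanishes at $E$ if and only if it vanishes at the
trivial bundle. We conclude by Proposition \ref{torus}, as $\cM_X(P)$ is reduced.

\subsection{Proof of part (ii)}

We embed the coroot lattice $Q$ of $P$ in $\Lambda$, give it the induced form, and put $\Lambda_P = \Lambda \cap (Q \otimes \QQ)$. The group $\cM_X(N)$ is the
kernel of the isogeny $J \otimes Q \ra J \otimes \Lambda_P$. By Proposition \ref{torus} the line bundle $\cL = \tilde\phi^*\cL_{E_8}$ pulls back to $\cN_Q$, and its
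linearization is the one which descends $\cN_Q$ to $\cN_{\Lambda_P}$.

If $P$ has rank $8$, it is simply laced with all Dynkin indices equal to one, and $\Lambda_P = \Lambda$. Lemma \ref{abel} identifies the invariant sections
with $H^0(\cN_\Lambda)$, which is spanned by the restriction of $\sigma$.

\bigskip

Let the rank be less than $8$, and suppose first that $g = 1$. The map from degree zero bundles for the maximal torus to $\cM_X(P)$ is smooth wherever all root
line bundles are non-trivial. So $j_P$ has dense image, and $H^0(\cL)$ embeds in $H^0(\cN_Q)$. The image is invariant under the Weyl group $W_P$, acting by
the linearization which is trivial at the origin; this action permutes the basis indexed by $Q^*/Q$. The number of $W_P$-orbits in $Q^*/Q$ is the number of
integrable highest weights at the level of $\cL$, and this is $\dim H^0(\cL)$ by the Verlinde formula. Therefore $H^0(\cL) = H^0(\cN_Q)^{W_P}$, and
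$$ \dim H^0(\cL)^{\cM_X(N)} = \dim H^0(\cN_{\Lambda_P})^{W_P} = |(\Lambda_P^*/\Lambda_P)/W_P| \geq 2 . $$
The inequality holds because no even lattice of rank between $1$ and $7$ is positive definite and unimodular.

For arbitrary $g$ we use a theorem of Belkale and Fakhruddin (\cite{BF} Theorem 1.7). For any family of stable pointed curves, the direct image of the line
bundle of a given level on the relative stack of bundles is the vector bundle of conformal blocks. In particular it is locally free and commutes with base
change. We apply this to the simple factors of $P$, over the connected stack of pointed curves of compact type. There the groups $H^1(X,N)$ form a local
system, and they act on the direct image of $\tilde\phi^*\cL_{E_8}$ as in section 2.1. The dimension of the invariants is therefore constant.

We estimate it on a chain $X_0$ of elliptic curves $C_1, \ldots, C_g$. The restriction morphism $\cM_{X_0}(P) \ra \prod \cM_{C_i}(P)$ is surjective and equivariant for
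$H^1(X_0,N) = \prod H^1(C_i,N)$, and $\cL$ is the pull-back of the exterior product of the corresponding line bundles. So the invariants on $X_0$ contain the
tensor product of the invariants on the $C_i$, which has dimension at least $2^g$. \qed

\section{Proof of Theorem 2}

The case $(G,k) = (E_8,1)$ is Theorem 1 (i). In the other cases it is enough to find a section of $\cL_G^k$ which does not vanish at the trivial bundle. Taking
products, we need only treat $k = 1$ for $G \neq E_8$, and $k = 2,3$ for $G = E_8$.

\subsection{The groups other than $E_8$}

Let $\kappa$ be a non-effective theta-characteristic. For $\SL(n)$ we use the determinant section with zero locus $h^0(E \otimes \kappa) > 0$. For $\Spin(n)$ with
$n \geq 7$ we use the corresponding Pfaffian section \cite{LS}.

For $E_7$ consider the homomorphism $\SL(2) \times E_7 \ra E_8$, which has multi-index $(1,1)$. By Theorem 1 (i), applied to $\SL(2)$, there is an
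$\SL(2)$-bundle $E_0$ whose induced $E_8$-bundle lies outside $\Delta$. The restriction of $\sigma$ to $\{E_0\} \times \cM_X(E_7)$ is the required section.

The remaining groups follow from the inclusions $\Sp(2n) \subset \SL(2n)$, $G_2 \subset \Spin(7)$ and $F_4 \subset E_6 \subset E_7$, all of index one.

\subsection{The group $E_8$ at levels $2$ and $3$}

Let $d \in \{2,3\}$. We claim that $X$ has a simple cover $f : Y \ra X$ of degree $d$ with $\vartheta(Y) \neq 0$.

The curve $X$ is defined over a finitely generated field $K_0 \subset \CC$. By spreading out and specializing, it suffices to find the cover over some
extension of $K_0$. Embed $K_0$ in a finite extension of $\QQ_{31}$. After a further extension, $X$ has a semistable model over a complete discrete valuation ring
$R$ with residue field $\overline{\FF}_{31}$. Let $X_i$ be the components of the normalization of the special fiber. Proposition \ref{covers} gives simple covers
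$Y_i \ra X_i$ of degree $d$, \'etale over the preimages of the nodes, with $\vartheta(Y_i) \neq 0$.

Glue the $Y_i$ along arbitrary bijections between the fibers over the two branches of each node, and lift the branch points to sections over $R$. The resulting
cover of the special fiber is \'etale over the nodes and tamely ramified elsewhere. It lifts uniquely to all infinitesimal thickenings, and hence to a cover
$\cY$ of the model. By 2.3 (c) the reduction of $\vartheta(\cY)$ is $\prod \vartheta(Y_i) \neq 0$. The generic fiber of $\cY$ proves the claim.

\bigskip

Now consider the morphism $f^* : \cM_X(E_8) \ra \cM_Y(E_8)$. Let $\sigma_Y$ be the product of the canonical sections for the components of $Y$. The determinant of
cohomology of $\mathrm{ad}(f^*E)$ is that of $\mathrm{ad}(E) \otimes f_*\cO_Y$, which is isomorphic to the $d$th power of that of $\mathrm{ad}(E)$. As the Picard group of
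$\cM_X(E_8)$ is torsion-free, $E \mapsto \sigma_Y(f^*E)$ is a section of $\cL_{E_8}^d$. By Proposition \ref{torus}, applied to the components of $Y$, it does not vanish
at the trivial bundle. \qed

\section{Further remarks}

\subsection{The exceptional curves}

In genus one $\vartheta$ is the Eisenstein series of weight $4$, which vanishes exactly at $j = 0$. For $g \geq 2$, by 2.3 (c), the form $\vartheta$ vanishes on a stable
curve with an elliptic tail of invariant $0$. It does not vanish identically on any boundary divisor, since each contains a curve with only rational components.
So the curves with $\vartheta(X) = 0$ form a non-empty divisor in the moduli space of smooth curves, and the exception in Theorems 1 and 2 occurs in every genus.

\subsection{The lattice $E_7$}

Proposition \ref{cyclic} and its proof are valid for every $\tau$ in Siegel space. The numbers $G_a(p)$ in \eqref{septic} are the $2^g$ theta series of the cosets of the
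$E_7$-lattice, which therefore have no common zero in any genus. The polynomials $8G_a$ are the partial derivatives of the weight enumerator of the Hamming code,
so this enumerator defines a smooth octic in $\mathbb{P}^{2^g-1}$. Smoothness depends on the characteristic: for $g = 1$ the octic is $x^8 + 14x^4y^4 + y^8$, which
is a square modulo $3$.

\subsection{Other components}

If $P$ is connected, the element $s$ of section 6.1 lies in a torus. The pull-back of $\sigma$ is then non-zero on the component of $\cM_X(P)$ which contains the
trivial bundle. It can vanish on other components. For example, for a non-trivial $\mathbb{G}_m \ra E_8$ it vanishes in every non-zero degree, because the
automorphisms then act non-trivially on the line bundle. We do not determine these components in general.

\end{document}
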